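# The Price of Monotonicity in Arc Diagrams of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2018, Cardinal, Hoffmann, Kusters, Tóth, and Wettstein [Comput. Geom. 68] proved that every $n$-vertex planar graph has an *arc diagram* with fewer than $n/2$ *biarcs*. This is a planar drawing with the vertices on a line, in which fewer than $n/2$ edges cross the line, each of them once. For diagrams whose edges are all monotone along the line, the best known bound is $4n/5-2$, due to Chaplick, Förster, Hoffmann, and Kaufmann [GD 2024; JGAA 29(3)]. They asked whether there is a *monotonicity penalty*, that is, a graph that needs more biarcs in a monotone diagram than in an unrestricted one.

We answer this question and improve the upper bounds. Our starting point is the characterization of partitioned upward book embeddings by Da Lozzo, Frati, and Rutter [SoCG 2026], which we turn into a local condition on the faces of an undirected triangulation. First, we show that the penalty exists and is unbounded: there are triangulations for which two biarcs suffice, while every monotone diagram has $\Omega(\log n)$ biarcs. Second, we prove that every planar graph has a monotone arc diagram with at most $(n-4)/2$ biarcs. Finally, for planar 3-trees we lower the monotone bound from $3(n-3)/4$ to $(n-4)/3$, which is tight up to an additive constant.

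**Keywords:** arc diagrams, topological book embeddings, upward book embeddings, 2-orientations

## 1 Introduction

A graph has a book embedding in two pages exactly when it is *subhamiltonian*, that is, a subgraph of a Hamiltonian planar graph [1]. Every planar graph can be drawn in two pages if each edge may cross the spine once [17]. Such drawings are called *arc diagrams*, and the edges that cross the spine are called *biarcs*. A biarc is *monotone* if it crosses the spine between its end-vertices. Diagrams in which all biarcs are monotone always exist [9], and they underlie constructions of universal point sets for one-bend drawings [10, 18]. We write $\operatorname{bi}(G)$ for the minimum number of biarcs in an arc diagram of $G$, and $\operatorname{mbi}(G)$ for the same minimum over monotone diagrams.

**Unrestricted biarcs.** Cardinal et al. [3] proved that $\operatorname{bi}(G)\le\lfloor (n-3)/2\rfloor$ for every planar graph on $n\ge 6$ vertices, and that $(n-8)/3$ biarcs are sometimes needed. Their upper bound eliminates separating triangles and then appeals to the Hamiltonicity of 4-connected planar graphs. This gives no control over where an edge crosses the spine.

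**Monotone biarcs.** The known bounds on $\operatorname{mbi}(G)$ come from incremental constructions along a canonical ordering. The algorithm of Di Giacomo et al. [9] may create close to $2n$ biarcs. Cardinal et al. [3] obtained $n-4$. Chaplick et al. improved this first to about $15n/16$ [4] and then to $\lfloor 4n/5\rfloor-2$ [5]. They also proved the bound $\lfloor 3(n-3)/4\rfloor$ for planar 3-trees, and the tight bound $\lfloor (n-8)/3\rfloor$ for Kleetopes, the triangulations obtained by inserting a vertex into every face of a triangulation. They left open whether $\operatorname{mbi}(G)>\operatorname{bi}(G)$ holds for any graph, and called this the question of the *monotonicity penalty*. No example was known even when all biarcs must start in the same page.

**Upward book embeddings.** Giordano et al. [13] showed that every upward planar digraph has a monotone arc diagram that respects the edge directions. Recently, Da Lozzo, Frati, and Rutter [6] studied digraphs whose edges are already assigned to two pages. They showed that, for a fixed upward embedding, a suitable vertex order exists if and only if one condition holds at each vertex and another holds at each face. They used this for testing algorithms and a hardness proof, and did not consider spine crossings.

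**Our Contributions.** We apply the characterization of [6] to undirected graphs, choosing the edge directions and the pages ourselves. The vertex order then disappears from the problem: it is enough to distribute half-edges among the faces so that every face receives a suitable pair (Theorem 3). Table 1 lists our results.

First, we settle the question of the monotonicity penalty. We construct triangulations with $\operatorname{bi}(G)\le 2$ and $\operatorname{mbi}(G)\in\Omega(\log n)$ (Theorem 7). Thus no function of $\operatorname{bi}(G)$ bounds $\operatorname{mbi}(G)$. The constant two is the smallest possible, and the difference of the two parameters can be linear in $n$.

Second, we prove that $\operatorname{mbi}(G)\le (n-4)/2$ for every planar graph (Theorem 15). Hence the bound of [3] for unrestricted diagrams also holds for monotone ones. The proof uses neither canonical orderings nor Hamiltonicity theorems.

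Finally, we prove that $\operatorname{mbi}(G)\le (n-4)/3$ for planar 3-trees (Theorem 16), which determines the worst case for this class up to an additive constant.

For general planar graphs we do not determine the worst case, which remains between $n/3-O(1)$ and $n/2$. Also, unlike in [5], our biarcs do not all start in the same page.

| Class | Previous upper bound on $\operatorname{mbi}$ | New upper bound | Lower bound (infinitely many $n$) |
|---|---|---|---|
| planar graphs | $\lfloor 4n/5\rfloor-2$ [5] | $\lfloor (n-4)/2\rfloor$ | $(n-8)/3$ [3] |
| planar 3-trees | $\lfloor 3(n-3)/4\rfloor$ [5] | $\lfloor (n-4)/3\rfloor$ | $(n-8)/3$ [3] |
| graphs with $\operatorname{bi}\le 2$ | as for planar graphs | as for planar graphs | $\Omega(\log n)$ (new) |

*Table 1. The number of biarcs in monotone arc diagrams.*

## 2 Preliminaries

Graphs are finite and simple throughout.

**Triangulations.** A *triangulation* is a plane graph on at least four vertices whose faces are all bounded by triangles. It is 3-connected, so all its planar drawings have the same faces, up to the choice of the outer face. The vertices of a triangle or face are its *corners*. The vertices and edges on the outer face are *outer*, and the others are *inner*. A triangulation with $h$ inner vertices has $3h$ inner edges and $2h+1$ inner faces. A triangle is *separating* if it does not bound a face. Every planar graph on $n\ge4$ vertices is a spanning subgraph of a triangulation, so it suffices to prove upper bounds for triangulations.

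**Arc diagrams.** The *spine* is a vertical line, and the *pages* are the half-planes to its left and right. An *arc diagram* is a planar drawing with the vertices on the spine, in which each edge is a semicircle or a *biarc*. A biarc consists of two semicircles in different pages that meet on the spine. The diagram is *monotone* if, for every biarc, this meeting point lies between the end-vertices.

By [3, Theorem 2], $\operatorname{bi}(G)\le k$ if and only if subdividing at most $k$ edges makes $G$ subhamiltonian. In particular, $\operatorname{bi}(G)\le k$ if some simple closed curve visits all vertices of a planar drawing of $G$ and otherwise meets the drawing in $k$ points on distinct edges.

**Plane $st$-graphs.** A *plane $st$-graph* is an acyclic plane digraph with one source $s$ and one sink $t$, both on the outer face. The outgoing edges of each vertex have a left-to-right order, and so do the incoming edges. Each inner face is bounded by a directed *left path* and a directed *right path*. The outer face is bounded by the *leftmost* and *rightmost* paths.

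Suppose that the edges are partitioned into sets $L$ and $R$. An *upward book embedding* is an arc diagram without biarcs in which all edges point upward, the edges of $L$ lie in the left page, and those of $R$ lie in the right page. The partition is *4-modal* if no edge of $R$ precedes an edge of $L$ in any of the left-to-right orders. An inner face is *impossible* in either of the following cases:

- its left path lies in $R$ and its right path is not a single edge;
- its right path lies in $L$ and its left path is not a single edge.

We use the following case of the characterization in [6, Sect. 3].

**Theorem 1 (Da Lozzo, Frati, and Rutter [6]).** *Let $D$ be a plane $st$-graph with edge partition $L\cup R$, whose leftmost path lies in $L$ and whose rightmost path lies in $R$. Then $D$ has an upward book embedding respecting its planar embedding if and only if the partition is 4-modal and no inner face is impossible.*

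**Blocks.** We use the standard decomposition of a triangulation $G$ along its separating triangles; see, e.g., [3]. Let $T$ be the outer triangle or a separating triangle. The *block* of $T$ is obtained from the part of $G$ on or inside $T$ by deleting every vertex that lies inside another triangle of this part. A block is a triangulation without separating triangles. Every inner vertex and every inner edge of $G$ is inner in exactly one block.

An inner face of a block is *filled* if it contains a vertex of $G$. Let $h(H)$ and $\phi(H)$ be the numbers of inner vertices and of filled faces of a block $H$. Every separating triangle bounds a filled face of exactly one block, and there is one more block than there are separating triangles. Therefore, if $G$ has $n$ vertices,

$$\sum_H\big(h(H)-1+\phi(H)\big)=n-4. \tag{1}$$

## 3 Local Conditions for Monotone Arc Diagrams

In this section we derive from Theorem 1 a sufficient condition for a triangulation to have a monotone arc diagram with few biarcs. We first state it in general, and then specialize it to triangulations with black and white vertices.

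Let $G$ be a triangulation with outer vertices $s,r,t$. A *marking* selects one corner of every face so that the outer face selects $r$, no face selects $s$ or $t$, and every other vertex is selected by exactly two faces. The selected corners, and the angles of the faces at these corners, are *marked*. The next lemma is the familiar description of bipolar orientations by angles [8]; we include a proof.

**Lemma 2.** *Given a marking, $G$ can be oriented as a plane $st$-graph so that the marked corner of each face is neither the source nor the sink of its boundary.*

*Proof.* We require that, at a marked angle, one edge enters the vertex and the other leaves it, and that at an unmarked angle both edges enter or both leave. Each angle thus determines the direction of one of its edges from the direction of the other. These constraints are the edges of the medial graph of $G$, a connected plane graph whose faces correspond to the vertices and faces of $G$. Its face boundaries generate its cycle space, so it suffices to check consistency around each vertex and each face of $G$. A vertex has an even number of marked angles, and the constraints of a face are satisfied by a transitive triangle. Hence a solution exists, and we take the one in which the edge $st$ leaves $s$. Then $s$ is the only source and $t$ is the only sink.

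Suppose that a directed cycle of length $\ell$ encloses $i$ vertices. It encloses $2i+\ell-2$ faces, and thus that many marked angles. However, each enclosed vertex has two marked angles, and each vertex of the cycle has at least one on the inner side. This gives at least $2i+\ell$, a contradiction. ∎

Cut every edge into two *half-edges*, one at each end-vertex. An *allocation* gives every half-edge to an incident inner face. An edge is *split* if its halves go to different faces. The *long edge* of a face is the edge opposite its marked corner. An inner face with long edge $xz$ is *served* if it receives a half-edge at $x$ and a half-edge at $z$, at least one of which belongs to $xz$.

**Theorem 3.** *If $G$ has a marking and an allocation that serves every inner face and splits $k$ edges, then $\operatorname{mbi}(G)\le k$.*

*Proof.* Orient $G$ by Lemma 2 and subdivide each split edge once. Every edge of the resulting plane $st$-graph $D$ is given to a single inner face. Put it in $L$ if this face is on its right, and in $R$ otherwise. The leftmost path then lies in $L$ and the rightmost path in $R$.

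Let $e$ immediately precede $e'$ in the left-to-right order of the outgoing edges, or of the incoming edges, of a vertex. These edges form an unmarked angle of an inner face. This face is served, so it receives $e$ or $e'$. Thus $e\in L$ or $e'\in R$, and the partition is 4-modal.

An inner face $f$ is impossible exactly when it receives no edge of one of its two boundary paths while the other path is not a single edge. Since $f$ is served, it receives an edge of the path that replaces its long edge. If it receives nothing from the path through its marked corner, then it receives both halves of its long edge. In that case the long edge is not subdivided. Hence $f$ is not impossible.

By Theorem 1, $D$ has an upward book embedding. Each subdivision vertex lies between its two neighbors, and its two edges lie in different pages. Erasing these vertices gives a monotone arc diagram of $G$ with $k$ biarcs. ∎

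We now describe the markings and allocations that we use. A *bicoloring* colors the vertices black and white so that no triangle is monochromatic. One exists by the Four Color Theorem [19]: color two of the four classes black. Each triangle has exactly one monochromatic edge, its *diagonal*, and the corner opposite the diagonal is its *apex*. The diagonals meet every triangle; such edge sets were used in [2, 3] to eliminate separating triangles.

Traverse an inner face $f$ counterclockwise. One edge is traversed from black to white, and we call it the *open edge* of $f$. One is traversed from white to black, and we call it the *closed edge* of $f$. Name the corners $a_f,b_f,c_f$ so that $a_f$ is the apex, $a_fb_f$ is closed, and $a_fc_f$ is open. Adjacent faces traverse their common edge in opposite directions, which gives the first two of the following properties. The third is immediate.

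- **P1.** Every inner bichromatic edge is open for one of its faces and closed for the other.
- **P2.** If $f$ and $f'$ share their diagonal, then $b_f=c_{f'}$ and $c_f=b_{f'}$.
- **P3.** Exchanging black and white preserves the diagonals and exchanges $b_f$ with $c_f$.

A *2-orientation* of a bicolored triangulation directs the inner bichromatic edges so that every inner vertex has out-degree two. Suppose there are $h$ inner vertices. Each of the $2h+1$ inner faces has one diagonal, and exactly one outer edge is a diagonal. So there are $h$ inner diagonals and $2h$ inner bichromatic edges. It follows that, in a 2-orientation, *no edge leaves an outer vertex*.

An inner face $f$ is *cheap* if its closed edge is an inner edge directed from $b_f$ to $a_f$.

The bichromatic edges form a quadrangulation, and two-page embeddings of quadrangulations, in particular those arising from 2-orientations, are well known [7, 11]. The next lemma also accounts for the diagonals.

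**Lemma 4.** *For every 2-orientation of a bicolored triangulation $G$, the number of inner diagonals that are incident to no cheap face is an upper bound on $\operatorname{mbi}(G)$.*

*Proof.* Let $st$ be the outer diagonal and let $r$ be the third outer vertex. Direct $rs$ and $rt$ away from $r$. Let each inner face mark the tail of its closed edge, and let the outer face mark $r$. Exactly one of $rs$ and $rt$ is closed for its inner face; associate the other with the outer face. By P1, every vertex is then marked as many times as it is the tail of a bichromatic edge. Hence we have a marking.

Give each outer edge to its inner face, and each inner bichromatic edge to the face for which it is open. Consider an inner diagonal with faces $f$ and $f'$. If both mark their apexes, give the half at $b_f$ to $f$ and the half at $b_{f'}$ to $f'$; these halves are different by P2. Otherwise, give the whole diagonal to one face, choosing the one that marks its apex if there is one.

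A face that marks $b_f$ has long edge $a_fc_f$, and receives all of it. A face that marks $a_f$ has long edge $b_fc_f$. It receives the half of this edge at $b_f$ and the half of $a_fc_f$ at $c_f$. Thus all inner faces are served. An edge is split only if it is a diagonal whose two faces mark their apexes, and such faces are not cheap. The lemma follows from Theorem 3. ∎

## 4 The Monotonicity Penalty

In this section we separate $\operatorname{bi}$ from $\operatorname{mbi}$. The obstruction is the one behind the impossible faces of [6]: a face bounded by monotone curves can contain a vertex only if the spine enters it between its lowest and highest corners. We force all the relevant parts of the spine into other faces.

We define a gadget $X_d$ that fills a triangle $xyz$ with a distinguished *base* edge $xy$. The gadget $X_0$ is empty. For $d\ge1$, insert a vertex $p$ adjacent to $x,y,z$. Then fill the two *children* $xzp$ and $yzp$ with copies of $X_{d-1}$, whose bases are $xz$ and $yz$, respectively. The gadget has $2^d-1$ vertices. The following easy fact is in the spirit of [15].

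**Lemma 5.** *Any two corners of a triangle filled with $X_d$ are joined by a simple curve inside the triangle that visits all vertices of $X_d$ and meets no edge except at a vertex.*

*Proof.* This is clear for $d=0$. For $d\ge1$, the two corners can be assigned to different children that contain them. By induction, we go from the first corner to $p$ through one child, and from $p$ to the second corner through the other. ∎

In an arc diagram, a *link* of a triangle $T$ is an open segment of the spine that lies in the bounded open region enclosed by $T$ and joins two corners of $T$. A link may contain vertices and cross edges that lie inside $T$.

**Lemma 6.** *Consider an arc diagram of a triangulation in which a triangle $T$ encloses a copy of $X_d$ that fills it. If $T$ has no link, then the diagram has at least $d/2$ biarcs.*

*Proof.* Let $d\ge1$. We claim that some child of $T$ has no link. Suppose that both have one. A link of a child that does not end at $p$ is a link of $T$, so both links end at $p$. The interiors of the children are disjoint, so the two links lie on opposite sides of $p$. Together with $p$ they form a link of $T$, a contradiction.

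Repeating the argument gives triangles $T=T_0,T_1,\dots,T_{d-1}$, each a child of the previous one, such that each encloses a vertex and none has a link. Consider the maximal open segment of the spine inside $T_i$ that contains this vertex. One of its ends is not a corner, so an edge of $T_i$ is a biarc.

The only edge that $T_{i+1}$ shares with an earlier triangle is its base, and this base is not an edge of any later triangle. Hence each edge belongs to at most two of the $d$ triangles. ∎

**Theorem 7.** *For every $d\ge1$ there is a triangulation $G_d$ on $n=2^{d+3}+4$ vertices with $\operatorname{bi}(G_d)\le2$ and $\operatorname{mbi}(G_d)\ge d/2$.*

*Proof.* As in the Goldner–Harary graph [14], we start from the bipyramid with equator $x,y,z$ and poles $u,v$. Let $vyz$ be its outer face. Insert one vertex $w$ into the face $uyz$, adjacent to its corners. Fill each of the faces $uxy$, $uzx$, $vxy$, $vzx$ with $X_d$, using any base. Call the result $P$, and let $P'$ be a copy with primed vertex names.

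Join the triangles $vyz$ and $v'y'z'$ by the edges $yz'$, $zz'$, $zy'$, $vy'$, $vv'$, $yv'$. This gives an octahedron in which these two triangles are opposite faces, and we place $P$ and $P'$ in these faces. The result is a triangulation $G_d$ with $2\big(6+4(2^d-1)\big)=2^{d+3}+4$ vertices.

We first bound $\operatorname{bi}(G_d)$. By Lemma 5, there is a curve that runs

- from $z$ to $u$ through $uzx$,
- from $u$ to $x$ through $uxy$,
- from $x$ to $v$ through $vzx$, and
- from $v$ to $y$ through $vxy$,

visiting all vertices of the four gadgets. Continue it to $w$ through the face $uyw$, and then through the face $wyz$ to an interior point $o$ of the edge $yz$. Take the corresponding curve from $z'$ to $o'$ in $P'$. Join $o$ to $z'$ through the face $yzz'$, and $o'$ to $z$ through the face $y'z'z$. We obtain a simple closed curve that visits all vertices and crosses only $yz$ and $y'z'$, once each. Hence $\operatorname{bi}(G_d)\le2$.

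Now consider a monotone arc diagram of $G_d$. Its outer face cannot be both an inner face of $P$ and an inner face of $P'$. By symmetry, assume that it is not an inner face of $P$. Then the five faces of the bipyramid other than $vyz$ are bounded, and each encloses the vertices that were inserted into it.

The vertices $u,v,x,y,z$ cut the spine into two rays and four bounded open segments. A link of one of the four faces filled with $X_d$ joins two of these vertices and contains none of them, so it is one of the four segments. Suppose that all four faces have links. These links are distinct, so none of the four segments meets the interior of $uyz$.

On the other hand, the edges of $uyz$ are monotone, so $w$ lies strictly between the lowest and the highest of $u,y,z$. Thus $w$ lies on one of the four segments, a contradiction. Therefore some face filled with $X_d$ has no link, and Lemma 6 gives $d/2$ biarcs. ∎

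The graph $G_5$ has 260 vertices and satisfies $\operatorname{bi}(G_5)\le 2<3\le\operatorname{mbi}(G_5)$. Both parameters are additive over disjoint unions, which gives the following.

**Corollary 8.** *For infinitely many $n$ there is an $n$-vertex planar graph $G$ with $\operatorname{mbi}(G)-\operatorname{bi}(G)\ge n/260$.*

The constant two in Theorem 7 cannot be lowered.

**Proposition 9.** *If $\operatorname{bi}(G)\le1$, then $\operatorname{mbi}(G)=\operatorname{bi}(G)$.*

*Proof.* Take a diagram with one biarc, and regard its crossing point as a vertex. Whether two edges in one page cross depends only on the cyclic order of the vertices along the spine. We may therefore shift this order cyclically until the crossing point lies between the end-vertices of the biarc. ∎

## 5 Upper Bound for Planar Graphs

In this section we prove that $(n-4)/2$ biarcs always suffice in a monotone diagram. We construct a 2-orientation block by block, and compare a bicoloring $\chi$ with the bicoloring $\bar\chi$ obtained by exchanging black and white.

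Let $G$ be a triangulation and let $H$ be one of its blocks. Given a 2-orientation of $H$, call an inner diagonal of $H$ *costly* if neither of its two faces in $H$ is both cheap and unfilled. Let $\operatorname{cost}(H,\chi)$ be the minimum number of costly diagonals over the 2-orientations of $H$ for $\chi$. The proofs below show that such orientations exist.

**Lemma 10.** *For every bicoloring $\chi$ of $G$, we have $\operatorname{mbi}(G)\le\sum_H\operatorname{cost}(H,\chi)$.*

*Proof.* Combine optimal 2-orientations of the blocks. An inner vertex of $G$ has two outgoing edges in the block in which it is inner, and none in the blocks in which it is outer. So we obtain a 2-orientation of $G$. A cheap unfilled face of a block is a cheap face of $G$, and Lemma 4 applies. ∎

In view of (1), our goal is to prove that every block satisfies

$$\operatorname{cost}(H,\chi)+\operatorname{cost}(H,\bar\chi)\le h(H)-1+\phi(H). \tag{2}$$

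### 5.1 Blocks with one inner vertex

**Lemma 11.** *Let $H=K_4$ have inner vertex $p$. For every bicoloring $\chi$, exactly one inner face $f$ has $b_f=p$, and $\operatorname{cost}(H,\chi)=0$ unless this face is filled. In particular, (2) holds.*

*Proof.* The block has one inner diagonal and two inner bichromatic edges, which we direct away from $p$. By P2, exactly one of the two faces of the inner diagonal has $b_f=p$, and this face is cheap. The third inner face has apex $p$. By P3, the colorings $\chi$ and $\bar\chi$ select different faces, so the two costs add up to at most $\phi(H)$. ∎

### 5.2 Larger blocks

Suppose now that $h=h(H)\ge2$. No inner vertex is adjacent to all three outer vertices, since $H$ has no separating triangle. Hence the three inner faces $f_0,f_1,f_2$ incident to the outer edges have distinct inner corners, and no two of them share an edge. Let $f_0$ be the one incident to the outer diagonal, and let $z$ be its inner corner.

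We first assign weights to the corners. They can be read as angles, in units of $\pi$, and are essentially the angles of a transversal structure [12, 16]. We give a direct proof of the form that we need.

**Lemma 12.** *The corners of the inner faces of $H$ can be weighted so that:*

1. *$f_0$ has weight $1$ at $z$ and weight $0$ at its other corners;*
2. *every other inner face has weight $1/2$ at two corners and weight $0$ at the third;*
3. *the weights at every inner vertex sum to $2$; and*
4. *if a face $f\neq f_0$ has an outer corner, then it has weight $1/2$ at each of its inner corners.*

*Proof.* Let $q(z)=2$, and let $q(v)=4$ for every other inner vertex $v$. We want each inner vertex $v$ to choose $q(v)$ distinct incident faces other than $f_0$, so that no face is chosen more than twice. By the max-flow min-cut theorem, this is possible if every set $S$ of inner vertices satisfies

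$$\sum_{f\ne f_0}\min\{2,|f\cap S|\}\ \ge\ \sum_{v\in S}q(v), \tag{3}$$

where $f\cap S$ is the set of corners of $f$ in $S$.

A face meets at most one component of $H[S]$, so we may assume that $H[S]$ is nonempty and connected. Let it have $m$ edges, and let $n_i$ be the number of inner faces of $H$ with exactly $i$ corners in $S$. Then $2m=n_2+3n_3$. Since $H[S]$ has at least $n_3+1$ faces, Euler's formula gives $|S|-m+n_3+1\le2$. Hence $n_2+n_3\ge2|S|-2$, and

$$\sum_f\min\{2,|f\cap S|\}=n_1+2n_2+2n_3\ \ge\ 4|S|+n_1-4,$$

where this sum includes $f_0$.

The set $S$ lies in a bounded face of $H-S$, and the boundary of this face contains a cycle $C$ that encloses $S$. On its inner side, each edge of $C$ bounds a face of $H$ whose third corner is in $S$. Thus $n_1\ge|C|\ge3$.

If $z\in S$, then $f_0$ contributes $1$, so the left side of (3) is at least $4|S|-2$, as required. If $z\notin S$, then $C$ is not the outer triangle, since the third corner of $f_0$ is not in $S$. Nor is it another triangle, since that would be separating. So $n_1\ge4$, the face $f_0$ contributes nothing, and (3) holds again.

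When $S$ consists of all inner vertices, both sides of (3) equal $4h-2$. Therefore $f_1$ and $f_2$ are chosen by their single inner corners, and every other face $f\ne f_0$ is chosen twice. Put weight $1/2$ at each corner that chose its face, and at one outer corner of each of $f_1$ and $f_2$. Weighting $f_0$ as in item 1 completes the proof. ∎

Fix a bicoloring, and let $\alpha_f,\beta_f,\gamma_f$ be the weights of $f$ at $a_f,b_f,c_f$. They sum to $1$. We call a face $f$ of an inner diagonal a *leader* of that diagonal if $\beta_f\ge\beta_{f'}$, where $f'$ is the other face. Every inner diagonal has a leader.

**Lemma 13.** *There are 2-orientations $O$ and $O'$ of $H$ such that every leader whose closed edge is inner is cheap in at least one of them.*

*Proof.* For a diagonal $d$, set $\sigma_d=3/4$ if $d$ is inner and both its faces have $\beta=0$. Otherwise, set $\sigma_d=1/4$. Each inner face $f$ with diagonal $d$ gives the following *shares* to the ends of its two bichromatic edges:

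| Edge of $f$ | Share of the apex $a_f$ | Share of the other end |
|---|---|---|
| closed edge $a_fb_f$ | $1-\beta_f-\sigma_d$ | $\beta_f+\sigma_d$ |
| open edge $a_fc_f$ | $\sigma_d-\gamma_f$ | $\gamma_f-\sigma_d$ |

The shares on a closed edge are $1/4$ and $3/4$, in some order, and those on an open edge are $-1/4$ and $1/4$, in some order. For $\sigma_d=1/4$, this holds because $\beta_f,\gamma_f\in\{0,1/2\}$. For $\sigma_d=3/4$, we have $f\neq f_0$ and $\beta_f=0$, so $\gamma_f=1/2$, and it holds again. Moreover, a leader always has $\beta_f+\sigma_d=3/4$, so on its closed edge the apex has share $1/4$.

For an inner bichromatic edge $e$ with end-vertex $v$, let $x(v,e)$ be the sum of the two shares of $v$ on $e$. By P1, one comes from a face for which $e$ is closed and the other from a face for which $e$ is open. Hence $x(v,e)\in\{0,1/2,1\}$, and the values at the two ends of $e$ sum to $1$. If $e$ is the closed edge of a leader $f$, then

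$$x(a_f,e)\le \tfrac14+\tfrac14=\tfrac12. \tag{4}$$

Let $v$ be an inner vertex. In total, a face $f$ at $v$ gives it

- $1-\beta_f-\gamma_f=\alpha_f$ if $v=a_f$,
- $\beta_f+\sigma_d$ if $v=b_f$, and
- $\gamma_f-\sigma_d$ if $v=c_f$.

By P2, the two terms $\pm\sigma_d$ cancel for each diagonal $d$ at $v$. So $\sum_e x(v,e)$ is the sum of the weights at $v$, which is $2$. There are $2h$ inner bichromatic edges, and the inner vertices already account for a total of $2h$. Hence $x(v,e)=0$ whenever $v$ is outer.

It follows that the edges with value $1/2$ at both ends form a subgraph in which all degrees are even. Decompose this subgraph into cycles. Direct each cycle one way in $O$ and the opposite way in $O'$. In both orientations, direct every other edge $e$ away from the end $v$ with $x(v,e)=1$.

Every inner vertex has out-degree two in both $O$ and $O'$. By (4), the closed edge of a leader, if it is inner, leaves the apex in at most one of them. ∎

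**Lemma 14.** *Every block with at least two inner vertices satisfies (2).*

*Proof.* Apply Lemma 13 to $\chi$ and to $\bar\chi$. This gives four orientations, two for each bicoloring. For an inner diagonal $d$, let $\kappa(d)$ be the number of these orientations in which $d$ is costly, and let $\phi_d\in\{0,1,2\}$ be the number of its filled faces. Then

$$\operatorname{cost}(H,\chi)+\operatorname{cost}(H,\bar\chi)\le\tfrac12\sum_d\kappa(d)\qquad\text{and}\qquad\sum_d\phi_d\le\phi(H).$$

Let $d_1$ and $d_2$ be the diagonals of $f_1$ and $f_2$. They are inner and distinct.

First let $d\notin\{d_1,d_2\}$. Both faces of $d$ have inner closed edges. If $\phi_d=0$, then Lemma 13 gives $\kappa(d)\le2$. Otherwise, $\kappa(d)\le4$. In both cases $\kappa(d)\le2+2\phi_d$.

Now let $d=d_j$ with $j\in\{1,2\}$. Let $y$ be the inner corner of $f_j$, and let $g\neq f_0$ be the other face of $d$. The diagonal $d$ joins $y$ to an outer vertex, and the apex of $f_j$ is also outer. By P2 and P3, we have $y=b_{f_j}$ in one of the two bicolorings and $y=b_g$ in the other.

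- When $y=b_{f_j}$, the closed edge of $f_j$ joins $y$ to an outer vertex, so $f_j$ is cheap in every 2-orientation. Thus $d$ is costly in neither of the two orientations, unless $f_j$ is filled.
- When $y=b_g$, we have $\beta_g=1/2$ by item 4 of Lemma 12. So $g$ is a leader, and its closed edge is inner because it contains $y$. Thus $d$ is costly in at most one of the two orientations, unless $g$ is filled.

Hence $\kappa(d_j)\le1+2\phi_{d_j}$. Summing over the $h$ inner diagonals gives $\sum_d\kappa(d)\le2h-2+2\phi(H)$, which proves (2). ∎

### 5.3 The whole graph

Take any bicoloring $\chi$ of $G$. By Lemmas 10, 11, and 14, together with (1),

$$2\operatorname{mbi}(G)\le\sum_H\big(\operatorname{cost}(H,\chi)+\operatorname{cost}(H,\bar\chi)\big)\le n-4.$$

This proves the main upper bound.

**Theorem 15.** *Every planar graph on $n\ge4$ vertices has a monotone arc diagram with at most $\lfloor (n-4)/2\rfloor$ biarcs.*

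## 6 Upper Bound for Planar 3-Trees

A *planar 3-tree* is a triangulation obtained from $K_4$ by repeatedly inserting a vertex into a face and joining it to the three corners. For these graphs we average over six bicolorings instead of two.

**Theorem 16.** *Every planar 3-tree on $n\ge4$ vertices has a monotone arc diagram with at most $\lfloor (n-4)/3\rfloor$ biarcs. For every $n\ge 8$ with $n\equiv2\pmod 3$, some planar 3-tree needs $(n-8)/3$ biarcs, even in an unrestricted diagram.*

*Proof.* Every subgraph of a planar 3-tree $G$ has a vertex of degree at most three. A triangulation without separating triangles, other than $K_4$, has no such vertex. Hence every block of $G$ is $K_4$, and (1) gives $\sum_H\phi(H)=n-4$.

Fix a proper 4-coloring of $G$. There are six ways to declare two of the four colors black, and each gives a bicoloring. Let $f$ be an inner face of a block. Each corner of $f$ is its apex in exactly two of these bicolorings, and those two differ by exchanging black and white. By P3, each corner of $f$ therefore equals $b_f$ in exactly two of the six. In particular, this holds for the inner vertex of the block.

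By Lemma 11, the six costs of a block $H$ add up to at most $2\phi(H)$. So one of the bicolorings has total cost at most $2(n-4)/6$, and Lemma 10 gives the upper bound.

The lower bound is the usual count for Kleetopes [3]. Take a planar 3-tree on $m\ge4$ vertices and insert a vertex into each of its $2m-4$ faces. The result is a planar 3-tree on $n=3m-4$ vertices. In a diagram with $k$ biarcs, close the spine into a circle through the point at infinity. The $m$ original vertices and the crossing points cut it into $m+k$ arcs, each contained in one original face. Every original face contains a vertex, so it contains one of these arcs. Hence $k\ge m-4=(n-8)/3$. ∎

## 7 Conclusions

We showed that monotonicity has a price in arc diagrams: a graph that needs only two biarcs may need arbitrarily many monotone ones. We also reduced the worst-case number of monotone biarcs from about $4n/5$ to less than $n/2$, and determined it up to an additive constant for planar 3-trees. Both upper bounds rest on the local characterization of [6], which let us build the diagrams without choosing a vertex order.

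The following questions remain open:

- Does every planar graph satisfy $\operatorname{mbi}(G)\le n/3+O(1)$? By Lemma 10 and (1), it would suffice to show that the costs of every block, over the six bicolorings of a 4-coloring, add up to at most $2\big(h(H)-1+\phi(H)\big)$. We have proved this only for $K_4$.
- How fast can $\operatorname{mbi}(G)$ grow with $n$ when $\operatorname{bi}(G)$ is bounded?
- Do Theorems 15 and 16 hold when all biarcs must start in the same page?
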